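\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\DD}{\mathbf D}
\newcommand{\Mb}{\overline M}
\newcommand{\Pb}{\overline P}
\newcommand{\Fb}{\overline F}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Limits of plane sextics]{Limits of plane sextics and the boundary of the locus of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We list the boundary divisors of the closure in $\Mb_{10}$ of the locus of smooth plane sextics. There are $79$ of them. We also show that the number of boundary divisors for plane curves of degree $d$ is $\exp(\Theta(d^2))$.
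\end{abstract}

\maketitle

\section{Introduction}

Let $P_d\subset M_g$ be the locus of smooth plane curves of degree $d\geq4$, where $g=\binom{d-1}{2}$, and let $\Pb_d$ be its closure in $\Mb_g$. The singular stable curves in $\Pb_d$ form a subset of pure codimension one. We call its irreducible components the \emph{boundary divisors} and write $\beta(d)$ for their number. Listing them amounts to deciding which singular stable curves are limits of plane curves.

Deopurkar \cite{Deo} settled the first interesting case. He proved that $\beta(5)=13$, described the divisors, and observed that all of them come from quintics with a singularity of type $A$ or $D$. In this paper we settle the next degree and find the order of growth of $\log\beta(d)$.

\subsection{Results}

\begin{theorem}\label{thm:sextics}
The locus of smooth plane sextics has exactly $79$ boundary divisors in $\Mb_{10}$. They are the $42$ divisors of type I, the $2$ of type II, and the $35$ of type III described below.
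\end{theorem}

We write $H_g(\cdots)$ for a general pointed double cover of $\PP^1$ of genus $g$. Inside the parentheses, $w$ stands for a marked ramification point, $c$ for a marked conjugate pair, and $*$ for a general marked point.

\subsubsection*{Type I}
Take a general sextic with a single singular point of the given type. Attach a general \emph{tail} to its normalization at the points over the singularity, and stabilize. Irreducible sextics give $36$ divisors:
\[
\begin{array}{lll}
\hline
\text{Singularity}&\text{Range}&\text{Tail}\\ \hline
A_{2k}&1\le k\le 9&H_k(w)\\
A_{2k+1}&0\le k\le 9&H_k(c)\\
D_{2k+1}&2\le k\le 8&H_k(w,*)\\
D_{2k+2}&1\le k\le 7&H_k(c,*)\\
E_6&&\text{plane quartic with }K\sim4p\\
E_7&&\text{plane quartic with }K\sim3p+q\\
E_8&&\text{Maroni special curve of genus 4 with }3p\in g^1_3\\ \hline
\end{array}
\]
The point $*$ goes to the transverse branch of $D_n$, and $q$ to the smooth branch of $E_7$. For $A_{17},A_{18},D_{16},D_{17}$, the normalization is to be a general pointed curve of genus 1.

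Reducible sextics, with tails given by the same formulas, give $6$ more: a line and a quintic ($A_9$, $D_{10}$), a conic and a quartic ($A_{15}$, $D_{16}$), and two cubics ($A_{17}$, $D_{18}$).

\subsubsection*{Type II}
Here two smooth curves meet at four points.
\begin{enumerate}
\item The curve $H_4(*,*,*,*)$ meets a plane quartic at four collinear points. Their cross-ratio on the line equals that of their images under the hyperelliptic map.
\item The curve $H_7(*,*,*,*)$ meets $\PP^1$ at four general points.
\end{enumerate}

\subsubsection*{Type III}
Let $G$ be the cycle on the vertices $\Z/18$, together with three \emph{pendant} vertices $0',6',12'$ joined to $0,6,12$. Call a triple of vertices \emph{admissible} if deleting it leaves a disjoint union of ADE diagrams, none of which is a single pendant. An \emph{arc} is the diagram between two consecutive deleted vertices of the cycle. We allow the empty arc $A_0$. If an arc has pendants, its two \emph{legs} are the strings of cycle vertices beyond the outermost vertices carrying a pendant.

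To an arc with $n$ vertices we attach a pointed curve with $n$ moduli. At an end next to the deleted vertex $i$, it has one marked point if $i$ is odd and two if $i$ is even.
\begin{itemize}
\item For $E_6$, take a plane quartic marked at the contact points of a bitangent.
\item For $E_7$, take a plane quartic with a tangent line. Mark the contact point at one end and the two residual points at the other.
\item For $E_8$, take a Maroni special curve of genus 4 with $p+2q\in g^1_3$. Mark $p$ at the end of the shorter leg and $q$ at the other end.
\item For $A_n$ and $D_n$, take a double cover of $\PP^1$. With no pendant, the points at each end form a fiber. With one pendant, the points at the end of a shortest leg are general and those at the other end form a fiber. With two pendants, all the points are general. The number of moduli determines the genus.
\end{itemize}
Glue these curves end to end around the cycle. Up to the symmetries of $G$, the admissible triples and their arcs are as follows.
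\[
\begin{array}{llll}
\hline
\text{(a)}&\{1,7,13\}\ A_6A_6A_6&\{1,7,14\}\ A_6D_7A_5&\{1,8,14\}\ D_7D_6A_5\\
&\{2,8,14\}\ D_6D_6D_6&\{1,7,15\}\ A_6E_8A_4&\{1,8,15\}\ D_7E_7A_4\\
&\{2,7,15\}\ A_5E_8D_5&\{2,8,15\}\ D_6E_7D_5&\{1,9,15\}\ E_8E_6A_4\\
&\{2,9,15\}\ E_7E_6D_5&\{3,9,15\}\ E_6E_6E_6&\{1,9,16\}\ E_8E_7A_3\\
&\{1,9,17\}\ E_8E_8A_2&\{2,9,16\}\ E_7E_7D_4\\ \hline
\text{(b)}&\{1,7,11\}\ A_6A_3A_9&\{1,8,11\}\ D_7A_2A_9&\{1,9,11\}\ E_8A_1A_9\\
&\{1,7,10\}\ A_6A_2D_{10}&\{1,8,10\}\ D_7A_1D_{10}&\{1,9,10\}\ E_8A_0D_{10}\\
&\{2,7,11\}\ A_5A_3D_{10}&\{2,8,11\}\ D_6A_2D_{10}&\{2,9,11\}\ E_7A_1D_{10}\\ \hline
\text{(c)}&\{0',5,13\}\ A_9A_9&\{0',4,13\}\ D_{10}A_8&\{0',7,11\}\ A_3A_{15}\\
&\{0',8,11\}\ A_2D_{16}&\{0',3,10\}\ E_7D_{11}&\{0',4,10\}\ D_6D_{12}\\
&\{0',5,10\}\ A_5D_{13}&\{0',3,11\}\ E_8A_{10}&\{0',4,11\}\ D_7A_{11}\\
&\{0',5,11\}\ A_6A_{12}\\ \hline
\text{(d)}&\{6',12',1\}\ A_{18}&\{6',12',2\}\ D_{18}\\ \hline
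\end{array}
\]
For example, $\{3,9,15\}$ is a cycle of three plane quartics, and $\{6',12',1\}$ is $H_9(w,*)$ with its two marked points identified.

\medskip
The proof shows that the pattern found for quintics stops there.

\begin{corollary}\label{cor:ade}
For $36$ of the $79$ divisors, the general member is not the stable reduction of any smoothing of a plane sextic with only ADE singularities.
\end{corollary}

We do not obtain a list for $d\geq7$. Our second theorem determines how long such a list must be, up to the constant in the exponent.

\begin{theorem}\label{thm:growth}
For all $d\geq19$ we have
\[
\tfrac16\,2^{(d-19)^2/81}\ \le\ \beta(d)\ \le\ e^{50d^2}.
\]
The upper bound holds for all $d\geq4$.
\end{theorem}

\subsection{Relationship with previous work}
The method of \cite{Deo} uses that a quintic is tetragonal and that four points on a line have one modulus. For sextics we use periods of K3 surfaces instead. Hacking \cite{Hac} compactified $P_d$ by stable pairs, and Alexeev, Engel and Thompson \cite{AET} described his space for $d=6$, building on \cite{AT}. The graph $G$ and the surfaces behind type III are theirs. Their space does not map to $\Mb_{10}$. Our task is to find the divisors that must be extracted, those that are contracted, and those whose images agree. Near a curve with ADE singularities we use the resolution of Casalaina-Martin and Laza \cite{CML} and the tails of Hassett \cite{Has}.

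Smooth limits of plane curves are studied in \cite{Gri,DS}. DeVleming \cite[Corollary~5.10]{DeV} constructs stable limits with about $d^2/2$ components.

Our lower bound uses Viro's patchworking and the coarsest regular subdivisions of \cite[Chapter~7]{GKZ}. Orevkov and Kharlamov \cite{OK} found the same order of growth for isotopy types of real plane curves. Our upper bound compares volumes, and it borrows an argument of Chen \cite{Chen} on meromorphic differentials.

\subsection{Outline of the paper}
Section~\ref{sec:resolve} produces finitely many candidates for the boundary divisors in degree 6. Section~\ref{sec:sextics} examines them and proves Theorem~\ref{thm:sextics}. Section~\ref{sec:growth}, which is independent of the others, proves Theorem~\ref{thm:growth}.

\subsection{Notation and conventions}
The ground field is $\C$. Script letters denote stacks. Root lattices are negative definite, and a \emph{root} is a vector of square $-2$. A non-hyperelliptic curve of genus 4 is \emph{Maroni special} if its canonical model lies on a quadric cone. Such a curve has a unique $g^1_3$.

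\section{Resolving the moduli map for sextics}\label{sec:resolve}

\subsection{K3 surfaces of degree two}
Set $N=U\oplus E_8^2\oplus A_1$. A class $h$ of square 2 in the K3 lattice has orthogonal complement $U\oplus N$. Let $\DD$ be the period domain of this lattice. The $19$-dimensional quotient $F=\Gamma\backslash\DD$ parametrizes polarized K3 surfaces $X$ of degree 2 with ADE singularities. The roots orthogonal to the period of $X$ form the root system of its singularities.

Let $R\subset X$ be the fixed curve of the covering involution. The roots of divisibility 2 cut out the \emph{unigonal} divisor, on which the general $R$ is smooth and trigonal. Away from this divisor, $R$ is a plane sextic with the same singularity types as $X$, and all sextics with ADE singularities occur. Thus $P_6$ corresponds to the complement of the mirrors of the roots.

Let $\Fb$ be the normalization of the compactification of $F$ by stable pairs $(X,\epsilon R)$. Let $\Fb^{\rm tor}$ be the toroidal compactification for the fan cut out by the mirrors of the roots of $N$. We use the following results of \cite[Theorem~1.2 and \S\S4, 7]{AET}. We state them in terms of the curve $R$, using the toric models of ADE pairs from \cite[\S\S2--3]{AT}.

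\begin{theorem}[Alexeev--Engel--Thompson]\label{thm:aet}\leavevmode
\begin{enumerate}
\item The space $\Fb$ is a semitoric compactification, and there is a morphism $\Fb^{\rm tor}\to\Fb$ mapping strata onto strata. Over a general point of a boundary stratum, the pair is glued from general ADE or affine ADE pairs. In particular, $R$ is nodal there.
\item The space $\Fb$ has three boundary divisors of Type II. Its other boundary divisors, of Type III, correspond to the admissible triples modulo $\Aut G$.
\item Over the open stratum of a Type III divisor, $(X,R)$ is glued cyclically from one ADE pair for each arc. The stratum maps onto the product of the moduli spaces of these pairs with finite fibers. For a given arc, the pairs are given by the curves with the Newton polygon below that have only ADE singularities and are transverse to the two toric divisors through the first listed vertex. The gluing takes place along these two divisors.
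\[
\begin{array}{ll}
\text{no pendant, deleted vertices }i<j:&(0,2),(i,0),(j,0);\\
\text{one pendant, legs of lengths }l\le r:&(2,2),(0,l+1),(0,0),(r+1,0);\\
\text{two pendants, legs of lengths }l,0:&(2,2),(0,l+1),(0,0),(s,0),(\tfrac s2+2,1).
\end{array}
\]
Here $s\in\{6,12\}$ is the distance along the arc between the vertices carrying the pendants.
\end{enumerate}
\end{theorem}

\subsection{The candidates}
We need Cautis's form of an extension theorem of de Jong and Oort.

\begin{theorem}[{\cite[Theorem~A]{Cau}}]\label{thm:extend}
Let $W^\circ$ be a dense open subset of a normal variety $W$. A morphism $W^\circ\to\mathcal M_g$ whose local monodromy is abelian at every point of $W\setminus W^\circ$ extends to a morphism $W\to\Mb_g$.
\end{theorem}

Let $S$ be an ADE type of rank $n$. A \emph{family of type $S$} is an irreducible component $Z\subset F$ of the locus of sextics whose only singularity is a point of type $S$. It has dimension $19-n$. Let $B(Z)\subset\Mb_{10}$ be the closure of the locus obtained by attaching general tails to the normalizations of the members of $Z$ and stabilizing.

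\begin{proposition}\label{prop:candidates}
The closures of the following loci lie in $\Pb_6$, and every $18$-dimensional component of $\Pb_6\setminus P_6$ is among them:
\begin{enumerate}
\item the general curves $R$ of the unigonal divisor;
\item the loci $B(Z)$;
\item the stabilizations of the general curves $R$ of a boundary divisor of $\Fb$.
\end{enumerate}
\end{proposition}

\begin{proof}
Replace $\Gamma$ by a neat subgroup of finite index, and let $Y\to\Fb^{\rm tor}$ be the toroidal compactification for the same fan. We claim that $Y$ is locally analytically the product of a toric variety and a vector space, in such a way that the boundary comes from the first factor and the mirrors form the arrangement of a finite root system in the second.

This is clear at interior points. Near a boundary point in the orbit of a cone $\sigma$, use the tube coordinate $z\in N_\C$. The period is $f+z-\frac12z^2e$, where $e,f$ is the standard basis of $U$. Consider a root $af+be+\rho$ with $\rho\in N$.

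If $a\neq0$, its mirror has the equation $(z-\rho/a)^2=-2/a^2$. Write $z-\rho/a=x+iy$. Then $x\cdot y=0$, so $x^2\le0$ and hence $y^2\le2$. Since $y^2\to\infty$ at the boundary, these mirrors miss a neighborhood of our point.

If $a=0$, then $\rho$ is a root of $N$. The mirror lies in a level set of a character of the torus proportional to $\rho$. The cone $\sigma$ lies on one side of $\rho^\perp$, so this character or its inverse vanishes on the orbit unless $\rho\perp\sigma$. The mirrors through our point are therefore pulled back from the orbit. They lift to mirrors containing a common set $z_0+\C\sigma$, which meets $\DD$. Hence their roots form a finite root system, and the claim follows.

Blow up the ideal that is locally the product of the ideals of the flats with irreducible root system. On the second factor this is the wonderful blow-up, which turns the arrangement into a normal crossings divisor \cite[\S3]{CML}. We obtain a complete normal variety $W$, in which the locus $W^\circ$ of smooth sextics has abelian local fundamental groups. Theorem~\ref{thm:extend} gives a surjection $W\to\Pb_6$. It remains to find the images of the components of $W\setminus W^\circ$.

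First consider the divisor over an irreducible flat. In a definite root system, a root of divisibility 2 is orthogonal to all roots not proportional to it. So the flat gives either the unigonal divisor or a family $Z$. In the second case, a transverse slice is the Weyl cover of the versal deformation of the singularity. A general point of the exceptional divisor corresponds to a general quasi-homogeneous smoothing. Its stable limit consists of the normalization and the completed Milnor fiber \cite{Has,CML}. The Milnor fiber is $y^2=p_{n+1}(x)$ for $A_n$ and $xy^2+ay=p_{n-1}(x)$ for $D_n$, where $p_m$ is general of degree $m$. For $E_6,E_7,E_8$ it is a general deformation of $y^3=x^4$, $y^3=x^3y$, $y^3=x^5$ by terms of lower weight. These are the tails listed in the introduction, so the image is $B(Z)$.

Now consider a boundary divisor of $Y$. At its general point, $R$ is nodal by Theorem~\ref{thm:aet}(1). The stable limit is thus the stabilization of $R$, which depends only on the image point in $\Fb$. It can have $18$ moduli only if the image in $\Fb$ is a divisor.
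\end{proof}

\section{Limits of plane sextics}\label{sec:sextics}

We treat type III first, because it is used to count moduli in type I.

\subsection{Divisors of type III}

\begin{proposition}\label{prop:III}
There are $35$ admissible triples up to symmetry. Each Type III divisor of $\Fb$ gives a boundary divisor of $\Pb_6$, whose general member is as described in the introduction.
\end{proposition}

\begin{proof}
An arc with one pendant and legs $l\le r$ is an ADE diagram exactly when $l\le1$, or $l=2$ and $r\le4$. An arc with two pendants is one exactly when its legs have lengths $0,0$ or $0,1$. An arc with three pendants never is. At least one vertex of the cycle must be deleted, and $0,6,12$ can only be deleted together with their pendants. This leaves four cases.

(a) The triple is $\{a,6+b,12+c\}$ with $1\le a,b,c\le5$. In the cyclic word $abc$, no letter $\le2$ may be followed by a letter $\geq4$. Up to symmetry we get the $11$ cyclic words in $1,2,3$ and the words $134$, $135$, $234$.

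(b) The triple is $\{a,6+b,6+c\}$ with $1\le a\le5$ and $1\le b<c\le5$. The arc with two pendants forces $(a,c)=(1,5),(1,4)$ or $(2,5)$. The arc through $6$ then forces $b\le3$. This gives $9$ triples.

(c) The triple is $\{0',i,j\}$. If $6$ and $12$ lie in one arc, the rule for two pendants gives $4$ triples. Otherwise we may take $-5\le i\le5$ and $9\le j\le11$. The legs are $(5-i,j-7)$ and $(11-j,5+i)$, which forces $j\in\{10,11\}$ and $i\in\{3,4,5\}$. This gives $6$ more.

(d) The triple is $\{6',12',i\}$ with $1\le i\le9$. The legs are $(i-1,17-i)$, so $i=1$ or $2$.

We now read the curves off the polygons, in coordinates $y,z$. With no pendant, we get a general double cover of the $y$-line marked over $0$ and $\infty$. With pendants and $l\le1$, the equation is
\begin{equation}\label{eq:quadratic}
a(y)z^2+b(y)z+c(y)=0,
\end{equation}
where $a=y^2$ if $l=0$, and $a$ is a general quadratic polynomial if $l=1$. The discriminant $\Delta=b^2-4ac$ has degree $r+3$ for one pendant and $s+4$ for two. It is general of that degree. Indeed, given $\Delta$, we choose $b$ with $b^2\equiv\Delta \pmod a$, matching also the two leading coefficients when there are two pendants. At one end, one point is marked over each root of $a$. At the other end, the fiber over $\infty$ is marked if there is one pendant, and one point of it if there are two.

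For $E_6$ and $E_7$ we get quartics with leading forms $y^2z^2$ and $y^2q(y,z)$, where $q$ is quadratic. For $E_8$ we get a curve of degree 6 in $\PP(1,1,2)$ with leading form $z^2(z+y^2)$. In all three cases the lower terms are general.

In every case the number of moduli of the pointed curve is the number of vertices of the arc, and these numbers add up to $18$. Every rational component has at least three marked points, so the glued curve is stable. Finally, varying the middle coefficient on an edge of length 2 interchanges the two points of that end and fixes the other end. Hence all choices of gluing give the same irreducible locus.
\end{proof}

\subsection{Divisors of type I}

\begin{proposition}\label{prop:I}
Each of the $42$ entries of type I defines one boundary divisor. Every $B(Z)$ of dimension $18$ is one of these or the divisor $\{6',12',1\}$.
\end{proposition}

The proof occupies this subsection. The tail of a singularity of rank $n$ has $n-1$ moduli. So $B(Z)$ has dimension $18$ exactly when the pointed normalizations of the members of $Z$ have $19-n$ moduli. In that case we call $Z$ \emph{good}.

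\subsubsection{Reducible sextics}
Splitting a sextic into two curves gives the intersection number $5$, $8$ or $9$. For the branches of one ADE point, this happens only for $A_9,A_{15},A_{17}$ and for $D_{10},D_{16},D_{18}$. In the latter cases, one of the two tangent branches is separated from the other two branches. There cannot be three components, since the transverse branch meets the rest with multiplicity 2. Thus only the six listed cases occur.

The first four have the equations
\[
y\,(yG_4+x^5)\qquad\text{and}\qquad Q\,(QG_2+\ell^4).
\]
Here $Q$ is a smooth conic, $\ell$ is its tangent line at the singular point, and $G_i$ is a form of degree $i$, which vanishes at that point in the $D$ cases. Each case gives one irreducible family, and by Bertini's theorem its general member has no other singularity. The pointed normalization of the large component determines its plane model. For $A_9,D_{10},A_{15},D_{16}$, the linear series is the unique $g^2_5$, $|g^1_3+p+q|$, $|K|$, and $|K+p+q|$, respectively. The line or conic is then determined by its contact. So these four families are good.

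Let $E$ be any smooth cubic with hyperplane class $H$, and choose $p$ with $9p\sim3H$ and $3p\not\sim H$. The cubics cutting out $9p$ form, with $E$, a pencil whose only base point is $p$. One member is singular at $p$. It contains no line because $3p\not\sim H$. It is not cuspidal because a smooth branch meets a cusp with multiplicity at most 3. So it is nodal, and the $j$-invariant varies in the pencil. Adding to $E$ a general member gives $A_{17}$ with two independent $j$-invariants. Adding the nodal member gives $D_{18}$ with one arbitrary $j$-invariant. These families are good and realize all possible moduli of the normalization. Each case therefore gives exactly one divisor.

\subsubsection{Irreducible rational sextics}
The types are $D_{18}$, $D_{19}$ and $A_{19}$. For $D_{18}$ we have $\dim Z=1$, but the normalization is a line with three marked points, so $Z$ is not good. In the other two cases the normalization is contracted. Type $D_{19}$ leaves $H_9(w,*)$ with its two points identified, which is $\{6',12',1\}$. Type $A_{19}$ occurs on a sextic \cite{Yang}, and it leaves $H_9(c)$ with its two points identified.

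\subsubsection{Existence of good families}
Sextics of type $E_n$ exist by Bertini's theorem: add to the normal form general terms of higher weight and degree at most 6. The normalization has genus at least 6, and projection from the singular point gives its unique $g^1_3$. The plane model is given by $g^1_3+3p$ or $g^1_3+2p+q$, which has exactly three sections by Clifford's theorem. So these families are good.

\begin{lemma}
There is a good family of irreducible sextics of type $A_n$ for $1\le n\le18$, and of type $D_n$ for $4\le n\le17$.
\end{lemma}

\begin{proof}
For $S=A_n$, use the open stratum $\{6',12',1\}$ of $\Fb$, where $\deg\Delta=19$ in \eqref{eq:quadratic}. Let $n+1$ roots of $\Delta$ coincide away from $0$. For $S=D_n$, use the open stratum $\{6',12',2\}$, where $\deg\Delta=18$. Let $n$ roots coincide with a root of $a$. After completing the square, the local equation is $u(z^2-u^{n-2})$. In both cases the locus in the stratum where $R$ has a singularity $S$ away from the gluing points has dimension $18-n$.

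Take a general such $R$, normalize it at $S$, mark the preimages, and stabilize. For $D_n$ the last step contracts the component $u=0$. The result is a pointed irreducible curve with one node. Two fibers of the double cover are among its special points, namely those over $\infty$ and over the multiple root. So the curve determines the double cover up to finitely many choices, and it has $18-n$ moduli.

Now pass to a finite cover of $\Fb$ carrying a family. The versal deformation space of $S$ has dimension $n$. Hence every component of the locus where the singular point persists with type $S$ has dimension at least $19-n$. No such component near our point can lie in the boundary. So our boundary locus lies in the closure of a family $Z$ of type $S$.

Normalize simultaneously along the singular point. The pointed normalizations of the members of $Z$ are smooth and connected. They specialize to a family of singular stable curves with $18-n$ moduli. They therefore have at least $19-n$ moduli.
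\end{proof}

\subsubsection{Uniqueness}
For irreducible sextics of type $A_{17},A_{18},D_{16},D_{17}$, the normalization has genus 1 and $19-n$ marked points. A good family dominates $M_{1,19-n}$, so each type gives one divisor.

Suppose now that $n\le15$ or $S=A_{16}$. Let $M$ be the saturation of $\Z h\oplus S$ in the K3 lattice. It corresponds to an isotropic subgroup of the discriminant group. The nonzero discriminant classes of $S$ have minimal vectors with the following norms, in absolute value:
\[
\tfrac{j(n+1-j)}{n+1}\ \text{ for }A_n,\qquad 1\text{ and }\tfrac n4\ \text{ for }D_n,\qquad \tfrac43\ \text{ for }E_6,\qquad\tfrac32\ \text{ for }E_7.
\]
An isotropic element requires a norm in $2\Z$ or $\frac12+2\Z$. Norm 2 would add roots, and norm $\frac12$ is the unigonal case. The remaining possibilities are $A_9$, $A_{15}$ and $D_{10}$, each with a single nontrivial subgroup up to diagram automorphisms.

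Let $\ell$ be the minimal number of generators of the discriminant group of $M$. In our range, $M^\perp$ is indefinite of rank $21-n\geq\ell+3$. Under this condition, the primitive embedding of $M$ is unique up to isometry, and $M^\perp$ has $U$ as a direct summand \cite[Theorem~1.14.4, Corollary~1.13.5]{Nik}. Acting by $-1$ on this summand fixes $M$ and interchanges the two components of the period domain. So each $M$ gives at most one family $Z$.

For $A_9,A_{15},D_{10}$ there are thus at most two families, one of which consists of reducible curves. For the other types there is at most one. In all cases the family of irreducible sextics is unique. This proves Proposition~\ref{prop:I}. \qed

\subsection{Comparing the divisors}

\begin{proposition}\label{prop:distinct}
The $77$ divisors of types I and III are pairwise distinct.
\end{proposition}

\begin{proof}
\emph{Within type III.} Record the number of moduli of each pointed component, and which components are not double covers of $\PP^1$. This separates all entries except four pairs, with ranks $(6,6,6)$, $(5,6,7)$, $(2,6,10)$ and $(6,12)$. In each pair the numbers of nodes differ.

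\emph{Within type I.} A plane model of a hyperelliptic curve of genus $g$ has degree at least $g+2$. So a component of a sextic of geometric genus at least 5 is not hyperelliptic. This separates $A_1$ from $A_{19}$, the only two cases with irreducible stable curve. The two cases with two cubics have dual graphs that occur nowhere else.

In all remaining cases there are two smooth components. The tails, marked at the nodes, are pairwise different. (The four reducible sextics give $H_4(*)$, $H_4(*,*)$, $H_7(*)$ and $H_7(*,*)$.) So it is enough to recognize the tail. A component of genus at least 5 is the tail exactly when it is hyperelliptic. If there is no such component, then two curves of genus 4 meet at three points, and the type is $D_{10}$.

\emph{Type I against type III.} A curve of type III has no separating node, so only groups (c) and (d) matter. In group (d), the normalization is hyperelliptic and the glued points are not conjugate. This excludes $A_1$ and $A_{19}$. In group (c), a component is a general tail only in the following cases.
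\begin{itemize}
\item The triple $\{0',5,10\}$ with $D_6$, the triple $\{0',4,11\}$ with $D_{12}$, the triple $\{0',5,11\}$ with $D_7$ or $D_{13}$, and the triple $\{0',5,13\}$ with reducible $D_{10}$. In type III the other component is hyperelliptic. In type I it has genus at least 3, and projection from the singular point gives a base point free $g^1_3$. So it is not hyperelliptic.
\item The triple $\{0',7,11\}$ with reducible $D_{16}$. In type III the genus 2 component is marked at Weierstrass points. In type I the conic gives $2(K+p+q)\sim7p+q$, that is, $5p\sim2K+q$. If $p$ were a Weierstrass point, this would force $q=p$.
\item The triple $\{0',3,11\}$ with $D_{11}$. In type I, the point $w$ of $H_5(w,*)$ is attached to the cuspidal branch, where projection from the singular point ramifies. In type III it is attached to a point where the unique $g^1_3$ is unramified. \qedhere
\end{itemize}
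\end{proof}

\subsection{Divisors of type II}

\begin{proposition}\label{prop:II}
The three Type II divisors of $\Fb$ give the closure of the bielliptic locus and the two divisors of type II in the introduction. The latter differ from the divisors of types I and III.
\end{proposition}

\begin{proof}
Consider the family of sextics $f^2g_0+tfg_1+t^2g_2$, where all the forms are general and $\deg f\in\{1,2,3\}$. Blow up $f=t=0$ and put $f=tu$. The limit is the union of $\{g_0=0\}$ and the double cover
\[
g_0u^2+g_1u+g_2=0
\]
of $\{f=0\}$. They are joined at one point over each common zero of $f$ and $g_0$. As in \eqref{eq:quadratic}, the discriminant is general.

If $\deg f=1$, we get the first locus of type II, with $8+11-1=18$ moduli. If $\deg f=2$, we can move $g_0$ in the pencil of conics through the four points, which varies their cross-ratio on $\{g_0=0\}$. We get the second locus, with $17+1=18$ moduli. If $\deg f=3$, we get a general bielliptic curve, again with $18$ moduli.

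A bielliptic curve of genus 10 is neither trigonal nor a plane sextic, by the Castelnuovo--Severi inequality. Among types I and III, only $\{0',4,10\}$ has two components and four nodes, and its components have genera 2 and 5. By Proposition~\ref{prop:candidates}, our three loci must come from Type II divisors of $\Fb$. There are only three of these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sextics} and Corollary~\ref{cor:ade}]
We have examined every candidate in Proposition~\ref{prop:candidates}. The unigonal and bielliptic loci have smooth general members. Propositions~\ref{prop:III}, \ref{prop:I}, \ref{prop:distinct} and \ref{prop:II} leave exactly $35+42+2=79$ boundary divisors.

If a family of smooth sextics specializes to a sextic with ADE singularities, its periods converge in $F$. By the proof of Proposition~\ref{prop:candidates}, its stable limit lies in some $B(Z)$. By Proposition~\ref{prop:I}, this excludes the general members of the $36$ divisors of types II and III other than $\{6',12',1\}$.
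\end{proof}

\section{Plane curves of arbitrary degree}\label{sec:growth}

\subsection{The lower bound}
The lower bound in Theorem~\ref{thm:growth} is trivial for $19\le d<28$. For $d\geq28$, write $d=9r+c_1+c_2+c_3$ with the $c_i$ odd and positive and $\sum c_i\le19$. Then $r\geq(d-19)/9$, so the following suffices.

\begin{proposition}
We have $\beta(d)\geq2^{r^2}/6$.
\end{proposition}

\begin{proof}
\emph{The subdivisions.} Let $\Theta=\{a\in\mathbf R^3_{\geq0}:\sum a_i=d\}$, and let $m=\binom{d+2}{2}$ be its number of lattice points. Take the Voronoi subdivision of $\Theta$ with sites $c+9i$, where $i\in\Z^3_{\geq0}$ and $i_1+i_2+i_3=r$. It is regular, being cut out by the convex function $\max_s(2a\cdot s-s\cdot s)$, where $s$ runs over the sites.

Its interior vertices are the centers of the $r^2$ small triangles formed by the sites. They have the form $c+9j+(3,3,3)$ or $c+9j+(6,6,6)$, and they are trivalent. Edges between them have lattice length 3. The edges that reach the side $a_3=0$ start at the even height $c_3+3\geq4$ and have direction $(1,1,-2)$, so they end at lattice points. The same holds for the other two sides.

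Let $I$ be any set of interior vertices. At each $v\in I$, make a new triangular cell whose vertices lie one lattice step from $v$ along the three edges. The new subdivision is regular: take the maximum of the old function and the affine functions that agree with it at these triples of points. Let $\varphi$ be the resulting function, scaled to be integral affine on each cell.

All interior vertices are still trivalent, and they link the interior edges into a connected graph. At a trivalent vertex, the bend of a piecewise affine function along one edge determines its bends along the other two. Hence the continuous functions that are affine on each cell form a space of dimension at most 4.

\emph{The limit curves.} Consider $\sum_a\alpha_at^{\varphi(a)}x^a=0$ for general $\alpha\in(\C^*)^m$. In the toric degeneration defined by $\varphi$, its limit is a nodal curve $C_\alpha=\bigcup C_\sigma$. For each cell $\sigma$, the component $C_\sigma$ is the smooth curve $\sum_{a\in\sigma}\alpha_ax^a=0$, whose genus is the number of interior lattice points of $\sigma$. The new triangles give genus 1, and all other cells give genus at least 2. So $C_\alpha$ is stable.

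\emph{Counting moduli.} First mark the $3d$ points of $C_\alpha$ that correspond to the boundary of $\Theta$. On each $C_\sigma$, the nodes and marked points give the divisors of the torus coordinates. So they determine the equation of $C_\sigma$ up to scaling the equation and the coordinates. Compatible scalings form a group whose Lie algebra is the space of piecewise affine functions. Thus the marked curves have at least $m-4$ moduli.

Now forget the marked points. Let $e\subset\partial\Theta$ be an edge of a cell $\sigma$, of lattice length $\ell$, and let $D_e$ be the corresponding $\ell$ points of $C_\sigma$. A suitable ratio $x_i/x_j$ shows that $D_e$ is linearly equivalent to a fixed combination of the nodes.

A basis of $H^0(K_{C_\sigma})$ is indexed by the interior lattice points of $\sigma$. The forms not vanishing on $D_e$ are those at lattice distance 1 from $e$, and they restrict to consecutive monomials. By the directions of the adjacent edges, there are $\ell-1$ of these if $e$ contains a corner of $\Theta$, and $\ell$ otherwise. The Vandermonde determinant and Riemann--Roch give $\dim|D_e|=1$ for the six edges at the corners, and $\dim|D_e|=0$ for all others.

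So the curves $C_\alpha$ have at least $m-10$ moduli. Since $\dim P_d=m-9$, they fill a dense subset of a boundary divisor $B_I$.

\emph{Counting divisors.} In the adjacency graph of the components of $C_\alpha$, delete the vertices of genus 1. What remains is the triangular grid of sites, whose automorphism group has order 6. The deleted vertices single out the triangles in $I$. So $B_I$ determines $I$ up to six choices.
\end{proof}

\subsection{The upper bound}
Put $k=d^2$ and $\mathcal M=[\overline{\mathcal M}_{g,k}/\mathfrak S_k]$. On a general plane curve $f(x,y,z)=0$, mark the $k$ points where $z\,\partial f/\partial y=0$. These are the zeros and poles of the differential of $x/z$. Let $\mathcal H\subset\mathcal M$ be the closure of the locus of such marked curves, and let $\nu=\dim\mathcal H$.

Every boundary divisor of $\Pb_d$ is the image of a component of $\mathcal H\cap\delta$, where $\delta$ is the boundary of $\mathcal M$. We bound the degree of each component from below and the sum of the degrees from above.

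On every moduli space of stable pointed curves, $\kappa=12\lambda+\psi-\delta$ is ample, and $\lambda$ and the $\psi_i$ are nef \cite{Cor}. Here $\psi=\sum\psi_i$. We use the ample class
\[
A=3\kappa+12\lambda.
\]

Let $T\to\mathcal M$ be a smooth complete curve. After a finite base change, normalize the family along the nodes $e$ of its generic fiber. We get families $X_v\to T$ of stable pointed curves with smooth generic fibers. Let $\delta^\circ_T$ be the sum of their boundary degrees. Then
\[
\delta\cdot T=\delta^\circ_T-\sum_e\deg(\psi_e+\psi'_e)\le\delta^\circ_T,
\]
where $\psi_e,\psi'_e$ are the cotangent classes of the two branches at $e$.

\begin{lemma}\label{lem:nef}
We have $A\cdot T\geq\delta_T^\circ$. In particular, $A-\delta$ is nef.
\end{lemma}

\begin{proof}
The degrees of $\kappa$ and $\lambda$ are additive over the $X_v$. So it suffices to prove $48\lambda+3\psi\geq4\delta$ for a family with smooth generic fiber.

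In genus 0 with $n\geq4$ points, this follows from $\psi=\sum_j\frac{j(n-j)}{n-1}\delta_j$. In positive genus, write $\delta=\delta'+\delta''$, where $\delta''=\sum\delta_{0,J}$ counts the nodes that cut off a subcurve of genus 0. The class $\delta'$ is the pullback of the boundary of the unpointed moduli space, or of $\overline{\mathcal M}_{1,1}$. Hence $\delta'\le12\lambda$. Also, $\psi_i-\sum_{J\ni i}\delta_{0,J}$ is the pullback of the cotangent class from the one-pointed moduli space. Summing over $i$ gives $\psi\geq2\delta''$.
\end{proof}

\begin{lemma}\label{lem:complete}
The stack $\mathcal H$ contains no complete curve along which the dual graph is constant.
\end{lemma}

\begin{proof}
Take a point of $\mathcal H$, a one-parameter smoothing by marked plane curves, and a component $C_v$ of the central fiber. The valuation of $C_v$ restricts to a divisorial valuation on the line with coordinate $x/z$ over the fraction field of the base. After a finite base change, there are therefore $a,b$ in that field such that $\xi=(x/z-a)/b$ restricts to a nonconstant function on $C_v$. The horizontal zeros and poles of the relative differential $d\xi$ are the marked sections. Thus the normalization of $C_v$ carries a differential that has a pole and whose divisor is supported on the special points.

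The rest is the argument of \cite[Theorem~1.1]{Chen}. Suppose $T$ is a complete curve with constant dual graph. The families $X_v\to T$ are smooth and have disjoint special sections $s_i$. The orders $m_i$ of our differential range over a countable set, so one choice works on all of $T$. Hence, numerically,
\[
\omega_{X_v/T}\Big(\sum s_i\Big)\equiv\sum(m_i+1)s_i+\eta\cdot(\text{fiber})
\]
for some $\eta$. The left side has degree zero on each $s_i$. Taking $s_i$ to be a pole, we get $\eta=(m_i+1)\deg\psi_i\le0$. The square of the left side is $\deg\kappa$, and it equals $\eta$ times the fiber degree. So $\kappa\cdot T\le0$, which contradicts ampleness.
\end{proof}

Put $\chi=2g-2+k$, so that $\chi\le2d^2$.

\begin{lemma}\label{lem:volume}
Every integral closed substack $\mathcal B\subset\mathcal H$ of dimension $n$ satisfies
\[
A^n\cdot\mathcal B\ \geq\ \frac{n!}{\chi\,6^{\chi}}.
\]
\end{lemma}

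\begin{proof}
Choose $p\in\mathcal B$ with the largest number of nodes, say $q$. The points of $\mathcal B$ with the same dual graph as $p$ form a closed set, which is finite by Lemma~\ref{lem:complete}.

Let $t$ be the coordinate on $\mathbf A^1$. Blow up $\mathcal M\times\mathbf A^1$ along the ideal given \'etale locally by $\prod_e(t_e,t)$, where the $t_e$ define the branches of $\delta$. Each factor becomes an invertible ideal $\mathcal O(-E_e)$, and $E=\sum E_e$ is globally defined.

We claim that $L=A-E$ is nef on the fiber $t=0$. Let $T$ be a smooth complete curve mapping to this fiber, and make a base change as above. For a node $e$ of the generic fiber, $\mathcal O(-E_e)|_T$ is a quotient of $\mathcal O_T(\psi_e+\psi_e')\oplus\mathcal O_T$. So it has nonnegative degree. For any other node, $E_e|_T$ is cut out by $t_e$, and these nodes contribute $\delta_T^\circ$ to $E\cdot T$. Thus $L\cdot T\geq A\cdot T-\delta^\circ_T\geq0$ by Lemma~\ref{lem:nef}.

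The proper transform $\mathcal X$ of $\mathcal B\times\mathbf A^1$ is flat and proper over $\mathbf A^1$. For any component $\mathcal Y$ of its central fiber $\mathcal X_0$, we get
\[
A^n\cdot\mathcal B=L^n\cdot\mathcal X_0\geq L^n\cdot\mathcal Y.
\]
Take $\mathcal Y$ through the limit of $(p,t)$ as $t\to0$. Near this limit the functions $t_e/t$ are regular, so all the $t_e$ vanish on $\mathcal Y$. By the choice of $p$, this forces $\mathcal Y$ to lie over $p$.

Thus $\mathcal Y\subset[(\PP^1)^q/\Aut p]$, and $L$ restricts to $\mathcal O(1,\dots,1)$. The degree of an $n$-dimensional subvariety of $(\PP^1)^q$ is a positive multiple of $n!$. Hence $L^n\cdot\mathcal Y\geq n!/|\Aut p|$.

It remains to show that $|\Aut p|\le\chi6^\chi$. Let $-\chi_v$ be the Euler characteristic of the component $C_v$ with its special points removed, so that $\sum\chi_v=\chi$. By the Hurwitz formula, this punctured curve has at most $6\chi_v\le6^{\chi_v}$ automorphisms. Order the components so that each one after the first meets an earlier one. The stabilizer of the first has index at most $\chi$. An automorphism that is the identity on the first $j$ components preserves the next one. The bound follows.
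\end{proof}

\begin{lemma}\label{lem:degree}
We have $A^\nu\cdot\mathcal H\le(42d^2)^\nu$.
\end{lemma}

\begin{proof}
A general pencil has total space $X\subset\PP^2\times\PP^1$ of class $(d,1)$. The marked points sweep out a divisor $\Sigma$ of class $(d,1)$ on $X$. So $\omega_{X/\PP^1}(\Sigma)$ has the ample class $(2d-3,2)$, whose square on $X$ is $(2d-3)(6d-3)\le12d^2$.

After a base change $T\to\PP^1$, let $(X',\Sigma')$ be the stable pointed model. The pair $(X',\Sigma')$ is canonical and $X_T$ is normal. Therefore sections of powers of $\omega_{X'/T}(\Sigma')$ give sections of the same powers of $\omega_{X_T/T}(\Sigma_T)$. Comparing volumes shows that $\kappa$ has degree at most $12d^2$ on the pencil. The degree of $\lambda$ is $g\le d^2/2$, so $A$ has degree at most $42d^2$.

A general $\PP^\nu\subset|\mathcal O_{\PP^2}(d)|$ dominates the coarse space of $\mathcal H$. On a resolution of this rational map, $A$ and the hyperplane class $H$ are nef, and $H^\nu=1$. The Khovanskii--Teissier inequality gives
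\[
A^\nu\le(A\cdot H^{\nu-1})^\nu\le(42d^2)^\nu.
\]
The left side is at least $A^\nu\cdot\mathcal H$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:growth}]
The cycle $\delta\cdot\mathcal H$ has positive integer coefficients and at least $\beta(d)$ components. Lemmas~\ref{lem:volume}, \ref{lem:nef} and \ref{lem:degree} give, in turn,
\[
\beta(d)\,\frac{(\nu-1)!}{\chi6^\chi}\ \le\ A^{\nu-1}\cdot\delta\cdot\mathcal H\ \le\ A^\nu\cdot\mathcal H\ \le\ (42d^2)^\nu.
\]
Since $x^{\nu-1}/(\nu-1)!\le e^x$ for $x\geq0$, we conclude that
\[
\beta(d)\le84d^4\,6^{2d^2}e^{42d^2}\le e^{50d^2}. \qedhere
\]
\end{proof}

\end{document}
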